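\documentclass[pra,aps,tightenlines,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}

\begin{document}

\title{Superposition principle within and across families of solutions to coupled nonlinear Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent We determine, without any ansatz, when a linear combination of two solutions of the $N$-component Manakov system is again a solution. First, we show that every such superposition lies on a circle of solutions generated by two fields that are orthogonal at each point. Then, we prove for smooth solutions with bounded derivatives that the superposition is a constant unitary rotation whenever the total intensity has infimum zero at one instant. Under the same condition, the total intensity determines the solution up to a unitary matrix. Without this condition, solutions from different unitary families can be superposed, contrary to an earlier report. For two components, focusing or defocusing, we find all these {\it cross-family} superpositions with no boundary condition imposed. They form seven types, one of which has the similarity variable $x/\sqrt{1-t^2}$. Only one type, given by elliptic functions, contains solutions that are bounded on the whole plane. For every $N$, we prove that a cross-family superposition with bounded derivatives is a finite-gap solution whose Lax matrix is linear in the spectral parameter and has size at most $2N+1$. A converse construction gives bounded three-component examples whose intensity is not a traveling wave.
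\end{abstract}

\maketitle

\section{Introduction}
\label{intsec}

A linear combination of solutions of a nonlinear wave equation is, as a rule, not a solution. Several exceptions are known. Sums of shifted Jacobi elliptic functions solve the Korteweg-de Vries equation and related models \cite{khare}, and combinations of ${\rm dn}$ and ${\rm cn}$ solve many scalar and coupled equations, including the nonlinear Schr\"odinger equation (NLSE) \cite{saxena}. In these cases a velocity or a frequency is readjusted when the sum is formed. The Manakov system \cite{man} offers a different mechanism, since a constant unitary matrix maps solutions to solutions. This symmetry has been used to construct multicomponent and beating solitons \cite{park,yan,chara,zhao}, most recently with a nonzero relative wavenumber \cite{che}.

Al Sakkaf and Al Khawaja \cite{source} turned this mechanism into a superposition principle. They rotated a seed solution of the two-coupled NLSE by two angles that differ by $\alpha$, and showed that a real combination of the results is a solution when its coefficients satisfy $d_1^2+d_2^2+2d_1d_2\cos\alpha=1$. They also reported, without a proof, that solutions from different families cannot be superposed. All of these works construct particular superpositions. To our knowledge, it has not been determined which superpositions exist.

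Here, we solve this problem completely for the focusing and defocusing two-coupled NLSE, and give a structure theorem for any number of components. We assume only that $\psi$, $\phi$, and one combination $d_1\psi+d_2\phi$ are solutions. The three total intensities then turn out to be equal, and the above conic of coefficients follows (Result 1). We call the set of all constant unitary images of a solution its {\it family}; this contains the rotation family of Ref.~\cite{source}. A superposition is {\it internal} if its three solutions lie in one family, and {\it cross-family} otherwise.

The problem is thus tied to phase retrieval, which asks whether the intensity determines the solution. For one component, Pineau, Ramos, and Taylor \cite{prt} recently proved that it does for all $L^2$ solutions, extending a result of Jaming \cite{jaming} on the free equation. Their proof rests on the vanishing of the Wronskian of two scalar solutions. We prove uniqueness for any number of components, for smooth solutions whose total intensity comes arbitrarily close to zero at a single instant (Result 2). All superpositions of such solutions are internal, which justifies the report of Ref.~\cite{source} for localized waves.

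In general, that report is incorrect. For two components we obtain the full list of cross-family superpositions, with no condition at infinity (Result 3). There are seven types. Some are known solutions whose superposition property we identify. Three of them, Solutions 3, 5, and 7, exchange intensity between two orthogonal fields, and we have not met them in the literature.

For $N$ components with bounded derivatives, we prove that phase retrieval can fail, and a cross-family superposition can occur, only on motions of an integrable top (Result 4). Finite-gap solutions of the vector NLSE are usually obtained by postulating a spectral curve or a Lax matrix \cite{dkmm,ahp,eei}. Here the Lax matrix is a consequence of the equality of two intensities.

The paper proceeds in the following order. Section \ref{sub1} reduces a superposition to an orthogonal pair, Section \ref{sub2} derives a recursion for the moments of such a pair, and Section \ref{sub3} applies it to localized solutions. Section \ref{sec2} gives the two-component classification, and Section \ref{secn} treats the $N$-coupled NLSE. Section \ref{concsec} summarizes the results and their limits. Two direct computations are placed in the appendices.

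\section{Orthogonal pairs, moments, and superposition principle}
\label{gensec}

In this section, the number of components is arbitrary. We bring a superposition to a normal form, find the obstruction to its being internal, and show that the obstruction vanishes for localized solutions.

\subsection{Orthogonal pairs}
\label{sub1}

We write the Manakov system as
\begin{equation}
i\psi_t+\psi_{xx}+V_\psi\,\psi=0,\qquad V_\psi=\psi^\dagger B\psi,
\label{nlse}
\end{equation}
where $\psi(x,t)\in\C^N$ and $B$ is a real, diagonal, invertible matrix. Rescaling the components makes its entries $\pm1$. Unless mixed signs are mentioned, we take $B$ to be $\sigma=\pm1$ times the identity, so that $V_\psi=\sigma|\psi|^2$. A star denotes complex conjugation and a dagger the conjugate transpose.

Solutions are defined on $\R\times I$, where $I$ is an open time interval. All solutions in a given statement belong to one of two classes. The first consists of the real-analytic solutions, with no condition at infinity. The second, denoted by $\B$, consists of the smooth solutions that are bounded, together with each $x$-derivative, on compact time intervals. It includes solitons, periodic waves, breathers, and rogue waves.

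We need one property of the linear operator $P=i\partial_t+\partial_x^2+V$ with $V=V_\psi$:
\begin{center}
(UC)\quad {\it a solution of $Pv=0$ that vanishes on a nonempty open set vanishes identically.}
\end{center}
In the analytic class, $v$ will be analytic and (UC) is immediate. In the class $\B$, $v$ will be smooth, with $v$ and $v_x$ of at most polynomial growth in $x$, locally uniformly in $t$. Then (UC) follows from two standard theorems. For locally bounded $V$, a solution that vanishes on an open set vanishes on every line $t={\rm const}$ meeting that set \cite{saut,isakov}. For real $V$ with bounded derivatives, the Cauchy problem for $P$ is well posed in the Schwartz space \cite{fujiwara}. Since $\int f^*v\,dx$ is conserved for each Schwartz solution $f$, vanishing on one line implies vanishing on all lines.

Let $\psi$, $\phi$, and $\chi=d_1\psi+d_2\phi$ be nonzero solutions, with complex constants $d_1d_2\ne0$. Constant phases can be absorbed in $\psi$ and $\phi$, so we take $d_1,d_2>0$. Subtracting the three equations gives
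\begin{equation}
d_1(V_\chi-V_\psi)\,\psi+d_2(V_\chi-V_\phi)\,\phi=0.
\label{sub}
\end{equation}
Suppose that the three potentials do not all agree at some point. By continuity and (UC), there is a disc on which they nowhere all agree and none of $\psi,\phi,\chi$ vanishes. There, Eq.~(\ref{sub}) gives $\phi=\zeta\psi$ with a smooth scalar $\zeta$. Hence $V_\phi=|\zeta|^2V_\psi$ and $V_\chi=|d_1+d_2\zeta|^2V_\psi$, so $V_\psi\neq0$, and Eq.~(\ref{sub}) becomes
\begin{equation}
|d_1+d_2\zeta|^2(d_1+d_2\zeta)=d_1+d_2|\zeta|^2\zeta .
\label{ratio}
\end{equation}
If $\zeta$ is not real, the imaginary part gives $|d_1+d_2\zeta|=|\zeta|$, and the real part then gives $|\zeta|=1$. This would make the potentials equal. Therefore $\zeta$ is real, and it is a root of $(d_1+d_2\zeta)^3-d_1-d_2\zeta^3$. This polynomial has the nonzero linear coefficient $3d_1^2d_2$, so $\zeta$ is constant on the disc. But a solution and a nonzero constant multiple of it that is also a solution have the same potential. This contradiction proves
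\begin{equation}
V_\psi=V_\phi=V_\chi\equiv V .
\label{equal}
\end{equation}
The argument holds for mixed signs as well.

From now on, a {\it superposition} is such a triple in which $\psi$ and $\phi$ are not constant multiples of each other. Expanding $|\chi|^2=|\psi|^2$ gives
\begin{equation}
\re\psi^\dagger\phi=\kappa\,|\psi|^2,\qquad \kappa=\frac{1-d_1^2-d_2^2}{2d_1d_2}.
\label{kappa}
\end{equation}
We have $|\kappa|\le1$, and $|\kappa|=1$ would give $\phi=\pm\psi$. Thus $\kappa=\cos\alpha$ with $0<\alpha<\pi$, which is the conic of Ref.~\cite{source}. Define $z$ and $w$ by $\psi=z+w$ and $\phi=e^{i\alpha}z+e^{-i\alpha}w$. Equation (\ref{kappa}) reads $\sin\alpha\,\im z^\dagger w=0$, and $|\psi|=|\phi|$ then reads $(1-\cos2\alpha)\,z^\dagger w=0$. We arrive at
\begin{equation}
Pz=Pw=0,\qquad z^\dagger w=0,\qquad V=\sigma\left(|z|^2+|w|^2\right).
\label{pair}
\end{equation}
We call two nonzero fields obeying Eq.~(\ref{pair}) an {\it orthogonal pair}. Every orthogonal pair generates the circle of solutions
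\begin{equation}
\psi_\theta=e^{i\theta}z+e^{-i\theta}w,\qquad \theta\in\R,
\label{circle}
\end{equation}
whose members satisfy $\sin\alpha\,\psi_\delta=\sin(\alpha-\delta)\,\psi_0+\sin\delta\,\psi_\alpha$. Our triple is $\psi_0,\psi_\alpha,\psi_\delta$, with $e^{i\delta}=d_1+d_2e^{i\alpha}$ and $0<\delta<\alpha$.

Two solutions lie in one family exactly when their two-point functions $\psi(p)^\dagger\psi(p')$ agree for all space-time points $p,p'$. Indeed, this equality says that $\psi(p)\mapsto\phi(p)$ extends to a linear isometry. The part of $\psi_\theta(p)^\dagger\psi_\theta(p')$ that depends on $\theta$ is
\begin{equation}
e^{-2i\theta}\,z(p)^\dagger w(p')+e^{2i\theta}\,w(p)^\dagger z(p').
\end{equation}
It takes one value at three distinct points $e^{2i\theta}$ only if both coefficients vanish. We have thus obtained the following.

\medskip
\noindent{\it Result 1. Up to constant phases, the superpositions are exactly the triples of members of a circle (\ref{circle}) whose angles are distinct modulo $\pi$. A superposition is internal if and only if $z(p)^\dagger w(p')=0$ for all $p,p'$.}

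\subsection{Moments}
\label{sub2}

It remains to decide when orthogonality at each point implies orthogonality at different points. Let $f$ and $g$ be vector solutions of $Pf=Pg=0$ of equal length, and define the moments $M_n=f^\dagger\partial_x^ng$. Using $f_{xx}^\dagger\partial_x^ng=\partial_x^2M_n-2\partial_xM_{n+1}+M_{n+2}$, we find
\begin{equation}
\partial_tM_n+i\partial_x^2M_n=2i\,\partial_xM_{n+1}+i\sum_{k=1}^n\binom nk(\partial_x^kV)\,M_{n-k}.
\label{rec}
\end{equation}
A recursion of this kind was used by Johansen \cite{johansen} to reconstruct the Taylor coefficients of a density matrix. We need two facts about the moments.

(a) {\it If all $M_n$ vanish on an open set, then $f(p)^\dagger g(p')=0$ for all $p,p'$.} By the Leibniz rule, $(\partial_x^af)^\dagger\partial_x^bg=0$ on that set for all $a,b$. Let $E(p)$ be the span of all vectors $\partial_x^af(p)$, and choose a point of the set where its dimension is largest. On a disc around that point, a fixed finite collection of these derivatives is a basis of $E$. The $x$-derivatives of the basis lie in $E$, and so do the $t$-derivatives, because $f_t=i(f_{xx}+Vf)$. Hence $E$ is a constant subspace on the disc, with $f\in E$ and $g\perp E$. By (UC), both relations hold everywhere.

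(b) {\it If $M_0,\dots,M_{n-1}$ vanish identically, with $n\ge1$, then $M_n$ depends on $t$ only, and}
\begin{equation}
\dot M_n=2i\,\partial_xM_{n+1}.
\label{mdot}
\end{equation}
Here a dot denotes $d/dt$. The two statements are Eq.~(\ref{rec}) with the indices $n-1$ and $n$. In the class $\B$, the moment $M_{n+1}$ is bounded in $x$, so Eq.~(\ref{mdot}) forces $M_n$ to be constant.

\subsection{Superposition principle}
\label{sub3}

We now show that localized solutions superpose only through constant rotations. Let $\psi,\phi\in\B$ satisfy $|\psi|=|\phi|$, and assume that
\begin{equation}
\inf_{x\in\R}|\psi(x,t_0)|=0\quad\text{for some }t_0\in I .
\label{loc}
\end{equation}
This holds if the solution decays at one end of the line, or if all its components vanish at one space-time point. Take $f=(\psi,\phi)^T$ and $g=(\psi,-\phi)^T$, so that $M_0=0$. If some moment did not vanish identically, the first such moment would be a nonzero constant by (b). This is incompatible with Eq.~(\ref{loc}), since $|M_n|\le\sqrt2\,|\psi|\,|\partial_x^ng|$. By (a), the two-point functions of $\psi$ and $\phi$ agree.

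For a superposition, this applies to all three solutions because of Eq.~(\ref{equal}). By Result 1, the values of $z$ and $w$ then span orthogonal subspaces. Let $K$ equal $1$ on the span of the values of $z$ and $-1$ on its orthogonal complement. We conclude as follows.

\medskip
\noindent{\it Result 2. Let $\psi\in\B$ satisfy Eq.~(\ref{loc}). Every solution in $\B$ with the same total intensity is $U\psi$ for a constant unitary matrix $U$. Every superposition in $\B$ that contains $\psi$ is internal, and its circle is $\psi_\theta=e^{i\theta K}\psi_0$ with a constant matrix $K=K^\dagger=K^{-1}$.}
\medskip

The rotation operator of Ref.~\cite{source} is the case in which $K$ is the second Pauli matrix.

Result 2 also fixes the number of terms that can be superposed. Let $\psi^{(1)},\dots,\psi^{(k)}\in\B$ be linearly independent over the reals, and let $\sum_jd_j\psi^{(j)}$ be a solution for every real unit vector $d$. Assume that $\psi^{(1)}$ satisfies Eq.~(\ref{loc}) and has linearly independent components. By Eq.~(\ref{equal}) and Result 2, $\psi^{(j)}=U_j\psi^{(1)}$, and the matrices $U_j$ and $(U_j+U_l)/\sqrt2$, $j\ne l$, are unitary. Hence $U_j^\dagger U_l+U_l^\dagger U_j=0$. Conversely, any such matrices give a $k$-term superposition. By the complex Hurwitz-Radon theorem \cite{alp}, the largest number of them is $2\nu+2$, where $2^\nu$ is the highest power of two dividing $N$. The optimal principle therefore has four terms for $N=2$ and two terms for $N=3$.

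For mixed signs, we take $g=(B\psi,-B\phi)^T$ and assume $V_\psi=V_\phi$ and $\inf_x(|\psi|+|\phi|)=0$ at one instant. The same proof gives $\psi(p)^\dagger B\psi(p')=\phi(p)^\dagger B\phi(p')$. If the components of $\psi$ are linearly independent, choose $N$ points at which its values form a basis. The values of $\phi$ at these points have the same invertible Gram matrix with respect to $B$. It follows that $\phi=U\psi$ with $U^\dagger BU=B$. By Eq.~(\ref{equal}), superpositions of such solutions are again internal, now for this pseudo-unitary group.

\section{Cross-family solutions to the two-component Manakov system}
\label{sec2}

In this section, we find all cross-family orthogonal pairs for $N=2$, in either class of solutions. We first reduce them to an ordinary differential equation with one consistency condition, and then list the solutions one by one. For $y=(y_1,y_2)^T$, we write $y^\perp=(-y_2^*,y_1^*)^T$. Then $(y^\perp)^\dagger y'=y_1y_2'-y_2y_1'$ is the Wronskian of $y$.

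Take $f=z$ and $g=w$ in Section \ref{sub2}. By (b), $c=z^\dagger w_x=-z_x^\dagger w$ depends on $t$ only. An internal pair has $c\equiv0$. Conversely, let $c\equiv0$, and choose a disc on which $z$ and $w$ do not vanish. There, $w$ and $w_x$ are both orthogonal to $z$, so $w_x$ and all higher $x$-derivatives are parallel to $w$. All moments vanish, and the pair is internal by (a). Thus a pair is cross-family exactly when $c\not\equiv0$.

Let $I_0$ be a maximal interval on which $c\ne0$. On $\R\times I_0$, the vectors $w$ and $w_x$ form a basis of $\C^2$. There are therefore smooth scalars $A$ and $\beta$ such that
\begin{equation}
w_{xx}=(A-V)\,w+\beta\,w_x,\qquad w_t=iA\,w+i\beta\,w_x .
\label{wode}
\end{equation}
Since $M_2=\beta c$, Eq.~(\ref{mdot}) gives $\dot c=2ic\beta_x$, so $\beta$ is affine in $x$. The compatibility conditions of Eq.~(\ref{wode}), derived in Appendix \ref{appA}, are
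\begin{eqnarray}
\beta_t&=&2iA_x+2i\beta\beta_x,\label{comp1}\\
V_t-i\beta V_x-2i\beta_xV&=&A_t-iA_{xx}-2i\beta_xA.\label{comp2}
\end{eqnarray}
The first shows that $A$ is a polynomial in $x$.

We claim that $\beta$ is purely imaginary. Fix a time at which the affine function $l=\re\beta$ is not identically zero. The imaginary part of Eq.~(\ref{comp2}) says that $lV_x+2l_xV$ is a polynomial in $x$. Hence $l^2V$ is a polynomial, and it is nonzero because $w\ne0$. Write $z=\mu w^\perp$ and let $D$ be the Wronskian of $w$. From $c=\mu^*D$ and $D_x=\beta D$ we get $|\mu|^2=e^{Q}$, where $Q$ is a real polynomial with $Q_x=-2l$. Thus
\begin{equation}
l^2V=\sigma\,l^2\left(1+e^{Q}\right)|w|^2 .
\label{zeros}
\end{equation}
The coefficients of the first equation in (\ref{wode}) are rational in $x$, with a possible pole only at the zero of $l$. If this zero exists, cut the complex $x$-plane along the real half-line to its left. Then $w(x)$ and $|w|^2=w(x^*)^\dagger w(x)$ continue holomorphically from the remaining real points to the cut plane, and Eq.~(\ref{zeros}) persists. The function $1+e^Q$ has infinitely many zeros, none of them real. A nonzero polynomial cannot vanish at all of them, which proves the claim.

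We may therefore choose real functions $\rho(t)>0$ and $x_0(t)$ such that $\beta=i(\dot\rho\,\xi+\dot x_0)$, where
\begin{equation}
\xi=\frac{x-x_0}{\rho},\qquad \tau=\int\frac{dt}{\rho^2},\qquad
S=\frac{\rho\dot\rho}{4}\,\xi^2+\frac{\rho\dot x_0}{2}\,\xi+s(t),
\label{lens}
\end{equation}
and $s(t)$ is real and free for now. The equation for $\dot c$ shows that $c\rho^2$ is constant. The standard lens transformation \cite{niederer}, $w=\rho^{-1/2}e^{iS}\tilde w(\xi,\tau)$ and likewise for $z$, turns $P$ into the same operator in $(\xi,\tau)$ with the real potential
\begin{equation}
\tilde V=\rho^2V-\tfrac14\rho^3\ddot\rho\,\xi^2-\tfrac12\rho^3\ddot x_0\,\xi-\rho^2\left(\dot s-\tfrac14\dot x_0^2\right).
\end{equation}
The Wronskian of $\tilde w$ is $\rho^2e^{-2iS}D$, which is independent of $\xi$ because $2iS_x=\beta$. Hence $\tilde\beta=0$, and Eqs.~(\ref{comp1}) and (\ref{comp2}) reduce to $\tilde A_\xi=0$ and $\tilde V_\tau=\tilde A_\tau$. It follows that $\gamma=\im\tilde A$ is constant. We choose $s(t)$ so that $\re\tilde A=0$. Then $\tilde V=q(\xi)$, and $\tilde w$ is $e^{-\gamma\tau}$ times a function of $\xi$. Finally, $\tilde z$ is parallel to $\tilde w^\perp$, and $\tilde z^\dagger\tilde w_\xi=c\rho^2$ is constant. Absorbing constant phases, we obtain
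\begin{equation}
\psi_\theta=\frac{e^{iS}}{\sqrt\rho}\left[C_1e^{-i\theta-\gamma\tau}\,y(\xi)+C_2e^{i\theta+\gamma\tau}\,y^\perp(\xi)\right],
\qquad y''+(q-i\gamma)\,y=0,
\label{master}
\end{equation}
where $C_1,C_2>0$ and $y$ has a nonzero, constant Wronskian. With $G=C_1^2e^{-2\gamma\tau}+C_2^2e^{2\gamma\tau}$, the last equation in (\ref{pair}) becomes
\begin{equation}
\sigma\rho\,G\,|y|^2=q+\tfrac14\rho^3\ddot\rho\,\xi^2+\tfrac12\rho^3\ddot x_0\,\xi+\rho^2\left(\dot s-\tfrac14\dot x_0^2\right).
\label{cons}
\end{equation}
Conversely, any such data that satisfy Eq.~(\ref{cons}) define an orthogonal pair with $c\ne0$.

We solve Eq.~(\ref{cons}) up to translations, Galilean boosts, the scaling $\psi\to k\psi(kx,k^2t)$, the time reversal $\psi\to\psi^*(x,-t)$, constant phases, and $\theta\to\pm\theta+{\rm const}$. We are also free to shift and rescale $\xi$ and to rescale $y$.

Suppose first that $\rho G$ is constant, and normalize it to $1$. The three time-dependent coefficients on the right of Eq.~(\ref{cons}) must then be constant. We denote the last one by $\omega$. For $\gamma=0$ we may take $\rho=1$, $C_1^2+C_2^2=1$, and $x_0=at^2$, which gives the first two solutions.

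\medskip
{\it Solution 1. Standing waves:} For $a=0$,
\begin{equation}
\psi_\theta=e^{i\omega t}\left[C_1e^{-i\theta}y(x)+C_2e^{i\theta}y^\perp(x)\right],\qquad y''=\left(\omega-\sigma|y|^2\right)y .
\label{s1}
\end{equation}
This is motion in a central quartic potential, so $|y|^2$ is an elliptic function or a degeneration of one. A simple example for $\sigma=-1$ is built from the grey soliton
\begin{equation}
\varphi=\sqrt2\,\left(k_1\tanh k_1x-ik_2\right)e^{ik_2x},\qquad \omega=-2k_1^2-3k_2^2,\qquad k_2\neq0 .
\end{equation}
The fields $e^{i\omega t}(\varphi,0)^T$ and $e^{i\omega t}(0,\varphi^*)^T$ are solutions, and so is $e^{i\omega t}(\varphi\cos\theta,\varphi^*\sin\theta)^T$ for every $\theta$. The current $\im\psi^\dagger\psi_x$ is the same throughout a family, whereas here it equals $2k_2(k_1^2+k_2^2)\cos2\theta$. Thus two solutions from different families do superpose.

\medskip
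{\it Solution 2. Accelerating waves:} For $a\ne0$ and $\xi=x-at^2$,
\begin{equation}
\psi_\theta=e^{i(at\xi+a^2t^3/3+\omega t)}\left[C_1e^{-i\theta}y(\xi)+C_2e^{i\theta}y^\perp(\xi)\right],\qquad
y''=\left(\omega+a\xi-\sigma|y|^2\right)y .
\label{s2}
\end{equation}
Each member belongs to the known Galilean reduction of the Manakov system; see Ref.~\cite{adler}.

\medskip
{\it Solution 3. Waves with two foci:} For $\gamma\ne0$, we rescale $\xi$, and exchange $z$ and $w$ if necessary, to make $\gamma=1/2$. A shift of $\tau$ and the scaling symmetry give $G=\cosh\tau=1/\rho$. Then $t=\tanh\tau$, $\rho=\sqrt{1-t^2}$, and $\rho^3\ddot\rho=-1$. Since $\rho^3\ddot x_0$ is constant, $x_0$ is a multiple of $\rho$ plus an affine function of $t$. We remove these by a shift of $\xi$, a boost, and a translation. The result, for $|t|<1$ and $\xi=x/\sqrt{1-t^2}$, is
\begin{eqnarray}
\psi_\theta&=&\frac1{\sqrt2}\exp\left(i\omega\,{\rm artanh}\,t-\frac{i\,t\,x^2}{4(1-t^2)}\right)
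\left[\frac{e^{-i\theta}\,y(\xi)}{\sqrt{1+t}}+\frac{e^{i\theta}\,y^\perp(\xi)}{\sqrt{1-t}}\right],\label{s3}\\
0&=&y''+\left(\tfrac14\xi^2+\sigma|y|^2-\omega-\tfrac i2\right)y .
\end{eqnarray}
The total intensity is $|y|^2/(1-t^2)$. For $\sigma=1$, Gronwall's inequality for $|y'|^2+|y|^2+|y|^4/2$ shows that $y$ exists on the whole line. The variable $\xi$ is not an invariant of any combination of translations, boosts, and scalings, so this is not one of the similarity reductions of Ref.~\cite{adler}.

\medskip
Suppose now that $\rho G$ is not constant. Subtracting Eq.~(\ref{cons}) at two times shows that $F=|y|^2$ is a polynomial of degree at most two, and hence so is $q$. The nonzero Wronskian makes $F$ positive on $\R$, so we may normalize $F=1$ or $F=1+\xi^2$. Put $J=\im y^\dagger y'$ and $Z=|y'|^2$. The equation for $y$ gives the closed linear system
\begin{equation}
F''=2(Z-qF),\qquad J'=\gamma F,\qquad Z'=-qF'+2\gamma J .
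\label{lin}
\end{equation}
Let $\Delta>0$ be the squared modulus of the Wronskian. The Lagrange identity $FZ=F'^2/4+J^2+\Delta$ becomes
\begin{equation}
qF^2=J^2+\Delta\quad(F=1),\qquad\qquad qF^2=J^2+\Delta-1\quad(F=1+\xi^2).
\label{lag}
\end{equation}
Conversely, let polynomials $q$ and $J$ satisfy $J'=\gamma F$ and Eq.~(\ref{lag}). Differentiating Eq.~(\ref{lag}) shows that $F$, $J$, and $Z=F''/2+qF$ solve Eq.~(\ref{lin}). By uniqueness for this system, $|y|^2=F$ holds as soon as the values of $F,F',J,Z$ match at $\xi=0$. In the four resulting cases, $q$ and $F$ are even. Equation (\ref{cons}) then gives $\ddot x_0=0$, and we set $x_0=0$.

\medskip
{\it Solution 4. Decaying waves:} For $F=1$ and $\gamma=0$, Eq.~(\ref{lag}) gives a constant $q=k^2>0$. Equation (\ref{cons}) gives $\ddot\rho=0$, and $\rho$ is not constant, so we take $\rho=t>0$. The solution is Eq.~(\ref{master}) with
\begin{equation}
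y=e^{ik\xi}y_++e^{-ik\xi}y_-,\qquad \xi=\frac xt,\qquad S=\frac{x^2+4k^2}{4t}+\sigma G\log t,
\end{equation}
where $G$ is constant and $y_\pm$ are nonzero orthogonal vectors with $|y_+|^2+|y_-|^2=1$. Each member is a unitary image of a decaying wave listed in Ref.~\cite{source}.

\medskip
{\it Solution 5. Parabolic cylinder waves with uniform intensity:} For $F=1$ and $\gamma\ne0$, a shift of $\xi$ gives $J=\gamma\xi$. The solution is Eq.~(\ref{master}) with
\begin{equation}
q=\gamma^2\xi^2+k^2,\qquad \rho^3\ddot\rho=-4\gamma^2,\qquad \dot s=\frac{\sigma G}{\rho}-\frac{k^2}{\rho^2},
\end{equation}
where $k=\sqrt\Delta$ and the vectors $y(0)$ and $y'(0)/k$ are orthonormal. The equation for $\rho$ says that $\rho^2$ is a polynomial in $t$ of degree at most two, with discriminant $16\gamma^2$. The components of $y$ are parabolic cylinder functions, although the total intensity $G/\rho$ does not depend on $x$.

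\medskip
{\it Solution 6. Linear profiles:} For $F=1+\xi^2$ and $\gamma=0$, $J$ is constant, and Eq.~(\ref{lag}) forces $q=0$. The solution is Eq.~(\ref{master}) with
\begin{equation}
y=e_0+\xi\,e_1,\qquad \ddot\rho=\frac{4\sigma G}{\rho^2},\qquad \dot s=\frac{\sigma G}{\rho},
\end{equation}
where $e_0,e_1$ are linearly independent unit vectors with $\re e_0^\dagger e_1=0$. Since $G$ is constant, the width obeys the radial Kepler equation.

\medskip
{\it Solution 7. Parabolic cylinder waves with quadratic intensity:} For $F=1+\xi^2$ and $\gamma=3\epsilon\ne0$, we have $J=J_0+\epsilon(3\xi+\xi^3)$. At $\xi=i$, Eq.~(\ref{lag}) gives $(J_0+2i\epsilon)^2=1-\Delta$, so $J_0=0$ and $\Delta=1+4\epsilon^2$. The identity $(3\xi+\xi^3)^2+4=(1+\xi^2)^2(\xi^2+4)$ then determines $q$. The solution is Eq.~(\ref{master}) with
\begin{equation}
q=\epsilon^2(\xi^2+4),\qquad \rho^3\ddot\rho=4\left(\sigma\rho G-\epsilon^2\right),\qquad \rho^2\dot s=\sigma\rho G-4\epsilon^2,
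\end{equation}
where $y(0)$ and $y'(0)/\sqrt{1+4\epsilon^2}$ are orthonormal. In the variable $\tau$, the equation for $1/\rho$ is linear, namely $(1/\rho)_{\tau\tau}=4\epsilon^2/\rho-4\sigma G$. Its solution, with real constants $C_3$ and $C_4$, is
\begin{equation}
\frac1\rho=C_3e^{2\epsilon\tau}+C_4e^{-2\epsilon\tau}-\frac{\sigma G}{8\epsilon^2},\qquad t=\int\rho^2d\tau .
\end{equation}

\medskip
These formulas were derived on $I_0$, and we now show that $I_0=I$. At an endpoint of $I_0$ inside $I$, we would have $c\to0$, and so $\rho\to\infty$ in finite time. In Solutions 1--5 this is impossible, since $\rho^2$ is a polynomial. In Solutions 6 and 7, $\tau$ and $G$ would stay bounded, hence so would $\ddot\rho$, which is again a contradiction.

Finally, let the solutions be bounded on the whole plane. Solutions 3--5 are excluded because $\rho$ vanishes at a finite time, and Solutions 6 and 7 because their intensity grows like $x^2$. In Solution 2, a bounded $y$ would make $\omega+a\xi-\sigma|y|^2\ge1$ on a half-line. The corresponding scalar linear equation then has an unbounded solution. This is impossible, because the two components of $y$ are bounded and span all its solutions. We have proved the following.

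\medskip
\noindent{\it Result 3. For $N=2$ and $\sigma=\pm1$, up to the symmetries listed above, every cross-family superposition lies on one of the circles in Solutions 1--7. Conversely, on any strip where $y$ and $\rho>0$ are defined and the Wronskian of $y$ is nonzero, each of these circles gives cross-family superpositions. Those that are bounded on the whole plane belong to Solution 1.}
\medskip

In particular, a bounded solution on the plane can enter a cross-family superposition only if both components have one common frequency in some Galilean frame. This excludes breathers, rogue waves, and the dark-bright soliton.

\section{Cross-family solutions to the $N$-coupled nonlinear Schr\"odinger equation}
\label{secn}

In this section, we return to arbitrary $N$ and work in the class $\B$. We show that two solutions with equal intensity that lie in different families are governed by a Lax matrix linear in the spectral parameter. By Eq.~(\ref{equal}), this covers every cross-family superposition. We then reverse the construction and give two examples.

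\subsection{Lax matrix}

Let $\psi,\phi\in\B$ be two such solutions. Let the entries of $u=(u_1,\dots,u_m)^T$ be a basis of the span of their components, so that $m\le2N$, $\psi=A_1u$, and $\phi=A_2u$. The constant matrix $(A_1^\dagger A_1+A_2^\dagger A_2)/2$ is positive definite, and we choose the basis that makes it the identity. Then
\begin{equation}
Pu=0,\qquad V=\sigma|u|^2,\qquad u^\dagger Hu=0,\qquad H=\tfrac12\left(A_1^\dagger A_1-A_2^\dagger A_2\right).
\label{rel}
\end{equation}
We have $H\ne0$, because the two-point functions differ.

Since $Pu=0$, there is a Hermitian matrix function $\Sigma$ with $\Sigma_x=uu^\dagger$ and $\Sigma_t=i(u_xu^\dagger-uu_x^\dagger)$. For every vector solution $v$ of $Pv=0$, we have $P(\Sigma v)=2(u^\dagger v)_x\,u$ and $Pv_x=-V_xv$. It follows that
\begin{equation}
r=2Hu_x+\sigma[H,\Sigma]\,u
\end{equation}
satisfies $Pr=0$. Both $r$ and $r_x$ grow at most linearly in $x$, so (UC) applies. We will prove that $r$ is a constant matrix times $u$.

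We use formal pseudodifferential operators in $\partial=\partial_x$ \cite{dickey}. For vector functions $f$ and $g$, put
\begin{equation}
T(g,f)=\sum_jg_j\,\partial^{-1}f_j^*=\sum_{n\ge0}(-1)^n\left[(\partial_x^nf)^\dagger g\right]\partial^{-n-1}.
\label{T}
\end{equation}
If $Pf=Pg=0$, the Leibniz rule gives $[P,T(g,f)]=2(f^\dagger g)_x$. Hence the two operators
\begin{equation}
L=2\partial+\sigma T(u,u),\qquad R=T(Hu,u)
\end{equation}
commute with $P$. The first is the known Lax operator of the vector NLSE as a constrained Kadomtsev-Petviashvili flow \cite{oevel}. The coefficients of $R$ and of all integer powers of $L$ are polynomials in $u$, $u^*$, and their $x$-derivatives, so they are bounded in $x$.

Next, we adapt Schur's classical argument on commuting operators. Let $a\,\partial^n+b\,\partial^{n-1}+\cdots$ have coefficients bounded in $x$ and commute with $P$. The two highest orders of the commutator give $a_x=0$ and $ia_t+2b_x=0$. Since $b$ is bounded, $a$ is constant. Subtracting $a\,(L/2)^n$ lowers the order and preserves the hypotheses. By repetition, $R$ is a series in powers of $L$ with constant coefficients, and therefore $[L,R]=0$.

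To evaluate this commutator, we use $[\partial,T(g,f)]=T(g_x,f)+T(g,f_x)$ and $\partial^{-1}h_x\,\partial^{-1}=h\,\partial^{-1}-\partial^{-1}h$. The second identity gives
\begin{eqnarray}
T(u,u)\,R&=&T(H\Sigma u,u)-T(u,\Sigma Hu),\\
R\,T(u,u)&=&T(\Sigma Hu,u)-T(u,H\Sigma u).
\end{eqnarray}
Thus $[L,R]=T(r,u)+T(u,r)=0$. By Eq.~(\ref{T}), all moments of $f=(r,u)^T$ and $g=(u,r)^T$ vanish. Fact (a) of Section \ref{sub2} gives
\begin{equation}
r(p)^\dagger u(p')+u(p)^\dagger r(p')=0
\end{equation}
for all $p,p'$. The values of $u$ span $\C^m$, so $r=Cu$ with a constant matrix $C=-C^\dagger$. The anti-Hermitian matrix $X=\sigma[H,\Sigma]-C$ then satisfies
\begin{eqnarray}
2Hu_x&=&-Xu,\qquad\qquad\ \ X_x=\sigma[H,uu^\dagger],\label{xflow}\\
u_t&=&i(u_{xx}+Vu),\qquad X_t=i\sigma[H,u_xu^\dagger-uu_x^\dagger].\label{tflow}
\end{eqnarray}
As verified in Appendix \ref{appB}, these equations imply
\begin{equation}
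Y_x=[\mathcal U,Y],\qquad Y_t=[\mathcal W,Y],\qquad
Y(\lambda)=\begin{pmatrix}X+\lambda H&\sqrt2\,Hu\\-\sqrt2\,\sigma u^\dagger H&0\end{pmatrix},
\label{lax}
\end{equation}
where $\mathcal U,\mathcal W$ is the usual Lax pair of the $m$-component Manakov system. A Lax matrix of this form, linear in $\lambda$ with a constant leading term, was introduced by Manakov for the multidimensional rigid body \cite{top}. We have obtained the following.

\medskip
\noindent{\it Result 4. Let two solutions in $\B$ have the same total intensity and lie in different families. Then both are constant linear images of one solution $u$ with $m\le2N$ components, which satisfies Eqs.~(\ref{xflow})--(\ref{lax}) with a constant Hermitian matrix $H\neq0$ and $u^\dagger Hu=0$. The plane curve $\det(Y(\lambda)-\mu)=0$, of degree $m+1\le2N+1$, is independent of $x$ and $t$. The same holds for the three solutions of every cross-family superposition in $\B$.}

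\subsection{Finite-dimensional reduction}

Let $H$ be any invertible Hermitian matrix. Then Eqs.~(\ref{xflow}) and (\ref{tflow}) define polynomial vector fields $\D_x$ and $\D_t$ on the space of pairs $(u,X)$ with $X^\dagger=-X$. Subscripts $x$ now stand for $\D_x$, and $h=u^\dagger Hu$. We show that the two fields commute and preserve $h$.

First, $h_x=-\re u^\dagger Xu=0$. Next, $\D_th=-i(u^\dagger Xu)_x=0$, because
\begin{equation}
(u^\dagger Xu)_x=-2u_x^\dagger Hu_x+2u_x^\dagger Hu_x+\sigma u^\dagger[H,uu^\dagger]u=0 .
\end{equation}
The equality $\D_t\D_xX=\D_x\D_tX$ follows from $\D_t(uu^\dagger)=i(u_xu^\dagger-uu_x^\dagger)_x$. Finally, we apply $i\D_t+\D_x^2+V$ to the identity $2Hu_x+Xu=0$. The first term gives $2iH[\D_t,\D_x]u-2V_xHu$, and the second gives $2V_xHu-2\sigma h_xu$. Hence $[\D_t,\D_x]u=0$.

Every initial point $(u,X)$ with $h=0$ therefore generates an analytic local solution of Eq.~(\ref{rel}). For $\sigma=1$, Eq.~(\ref{lax}) conserves
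\begin{equation}
-{\rm tr}\,Y(0)^2={\rm tr}\,X^\dagger X+4|Hu|^2 ,
\end{equation}
whose level sets are compact. The solution then exists on the whole plane and is bounded with all its derivatives.

\medskip
{\it Example 1. Bounded superpositions for every $N\ge2$:} Take $\sigma=1$, $m=N$, and an invertible indefinite matrix $H={\rm diag}(\sin2\vartheta_j)$. Choose initial data with $u^\dagger Hu=0$ and $u^\dagger Xu\ne0$. Put $z_j=u_j\cos\vartheta_j$ and $w_j=u_j\sin\vartheta_j$. Then $z^\dagger w=h/2=0$ and $|z|^2+|w|^2=|u|^2$, while $z^\dagger w_x=-u^\dagger Xu/4\ne0$. By Result 1, the fields with components
\begin{equation}
\psi_{\theta,j}=\left(e^{i\theta}\cos\vartheta_j+e^{-i\theta}\sin\vartheta_j\right)u_j
\end{equation}
form a bounded cross-family circle on the whole plane.

\medskip
{\it Example 2. A three-component superposition with a changing profile:} In Example 1, take $H={\rm diag}(1,2,-3)/3$ and $u(0,0)=e_0=(1,1,1)^T$. The real vectors $e_k=H^{-k}e_0$, $k=0,1,2$, form a basis. By prescribing the entries $e_k^\dagger\Gamma e_l$, we can choose a Hermitian matrix $\Gamma$ with $\Gamma e_0=e_1$ and $\im e_1^\dagger\Gamma e_2\ne0$. Set $X(0,0)=-2i\Gamma$. At the origin, $h=0$ and $u^\dagger Xu=-7i$, and Eq.~(\ref{xflow}) gives $u_x=ie_2$ and $u_{xx}=-H^{-1}\Gamma e_2-Vu/2$. Consequently, at that point,
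\begin{equation}
V_x=2\,\re u^\dagger u_x=0,\qquad V_t=-2\,\im u^\dagger u_{xx}=2\,\im e_1^\dagger\Gamma e_2\ne0 .
\end{equation}
The intensity is therefore not a function of $x-vt$ for any $v$. Adding zero components gives the same conclusion for all $N\ge3$. The restriction to boosted standing waves in Result 3 is thus special to two components.

\section{Conclusions and Outlook}
\label{concsec}

We have studied linear relations among three solutions of the focusing and defocusing Manakov system. Each relation comes from a pair of pointwise orthogonal fields and extends to a circle of solutions. For solutions with bounded derivatives whose total intensity approaches zero somewhere, the circle is an orbit of a constant rotation, and the intensity alone determines the family.

Other solutions can be superposed across families. For two components, Solutions 1--7 exhaust the possibilities, and only the standing waves and their boosts can be bounded on the whole plane. For any number of components, a cross-family superposition with bounded derivatives carries a spectral curve of degree at most $2N+1$. From three components on, its intensity profile can change in time.

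Some questions remain open. Our proofs use smoothness, so Result 2 does not contain the scalar $L^2$ theorem of Ref.~\cite{prt}, and a version for rough vector solutions would be of interest. For mixed signs, we have proved only the equality of the potentials and the statement at the end of Section \ref{sub3}. Result 4 holds for every $H$, but we have parametrized its solutions by initial data only when $H$ is invertible. Finally, the reduction in Section \ref{sub1} uses the fact that only three solutions are involved, and isolated linear relations among four or more solutions would require a different argument.

\appendix

\section{Compatibility conditions for the two-coupled NLSE}
\label{appA}

Put $a=A-V$ in Eq.~(\ref{wode}) and recall that $\beta_{xx}=0$. Differentiation gives
\begin{eqnarray*}
w_{xxx}&=&a_xw+(a+\beta_x)w_x+\beta w_{xx},\\
w_{txx}&=&i\left[A_{xx}w+2A_xw_x+(A+2\beta_x)w_{xx}+\beta w_{xxx}\right],\\
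w_{xxt}&=&a_tw+\beta_tw_x+ia(Aw+\beta w_x)+i\beta\left[A_xw+(A+\beta_x)w_x+\beta w_{xx}\right].
\end{eqnarray*}
Subtracting the last two lines and eliminating $w_{xx}$ and $w_{xxx}$, we find
\begin{equation}
0=\left(iA_{xx}+2i\beta_xa-i\beta V_x-a_t\right)w+\left(2iA_x+2i\beta\beta_x-\beta_t\right)w_x .
\end{equation}
Since $w$ and $w_x$ are linearly independent, both coefficients vanish. These are Eqs.~(\ref{comp2}) and (\ref{comp1}).

\section{Lax equations for the $N$-coupled NLSE}
\label{appB}

The matrices in Eq.~(\ref{lax}) are
\begin{equation}
\mathcal U=\begin{pmatrix}0&\frac{1}{\sqrt2}u\\[2pt]-\frac{\sigma}{\sqrt2}u^\dagger&-\frac\lambda2\end{pmatrix},\qquad
\mathcal W=i\begin{pmatrix}\frac\sigma2uu^\dagger&\frac1{\sqrt2}\left(u_x+\frac\lambda2u\right)\\[2pt]
\frac\sigma{\sqrt2}\left(u_x^\dagger-\frac\lambda2u^\dagger\right)&-\frac V2-\frac{\lambda^2}4\end{pmatrix}.
\end{equation}
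With $h=u^\dagger Hu$, Eq.~(\ref{xflow}) implies
\begin{equation}
Xu=-2Hu_x,\qquad u^\dagger X=2u_x^\dagger H,\qquad h_x=0,\qquad 2Hu_{xx}=-Xu_x-VHu+\sigma hu .
\label{ids}
\end{equation}
When we multiply the blocks and use the first two identities, all terms containing $\lambda$ cancel, and
\begin{eqnarray}
[\mathcal U,Y]&=&\begin{pmatrix}\sigma[H,uu^\dagger]&-\frac1{\sqrt2}Xu\\[2pt]-\frac\sigma{\sqrt2}u^\dagger X&0\end{pmatrix},\\
{}[\mathcal W,Y]&=&i\begin{pmatrix}\sigma[H,u_xu^\dagger-uu_x^\dagger]&\frac1{\sqrt2}\left(VHu+\sigma hu-Xu_x\right)\\[2pt]
\frac\sigma{\sqrt2}\left(Vu^\dagger H+\sigma hu^\dagger+u_x^\dagger X\right)&\sigma h_x\end{pmatrix}.
\end{eqnarray}
By Eqs.~(\ref{xflow}), (\ref{tflow}), and (\ref{ids}), these are $Y_x$ and $Y_t$. The computation does not require $H$ to be invertible.

\end{document}
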